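\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\KK{{\mathbb K}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cH{{\mathcal H}}
\newcommand\cL{{\mathcal L}}
\newcommand\sltwoz{{\rm SL}(2,\ZZ)}
\newcommand\sltwor{{\rm SL}(2,\RR)}
\newcommand\gltwoz{{\rm GL}(2,\ZZ)}
\newcommand\pgltwoz{{\rm PGL}(2,\ZZ)}
\newcommand\sys{\operatorname{Sys}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[The bottom of the Lagrange spectrum of the orbit B7]
{The bottom of the Lagrange spectrum of the orbit B7: a short proof}
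\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hubert, Leli\`evre, Marchese and Ulcigrai showed that the Lagrange spectrum of a certain surface of genus two, tiled by seven squares, begins with an isolated point followed by nested families of gaps. We give a short proof of their theorem. Their study of paths in an orbit graph with $36$ vertices is replaced by Vahlen's inequality, three reflections and one estimate with two cases. The proof also locates the right endpoint of the last gap in the theorem.
\end{abstract}

\maketitle

\section{Introduction}

To an irrational number $\alpha$ one attaches the constant $\limsup_{q\to\infty}(q\cdot{\rm dist}(q\alpha,\ZZ))^{-1}$. The finite constants obtained in this way make up the classical \emph{Lagrange spectrum}. By theorems of Hurwitz, Markoff and Hall, this set starts at $\sqrt5$, is discrete below $3$ and contains a half-line (see \cite{CF}). The same constants measure how far geodesics travel into the cusp of the modular surface. Starting from this interpretation, Hubert, Marchese and Ulcigrai \cite{HMU} attached a spectrum to each closed $\sltwor$-invariant set of translation surfaces. These spectra are closed, and for Veech surfaces they contain a half-line \cite{AMU}.

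Their lowest part need not resemble the classical one. Hubert, Leli\`evre, Marchese and Ulcigrai \cite{HLMU} proved that for the square-tiled surfaces of the \emph{orbit B7} only the first value is isolated from above before the second one, which is already an accumulation point, and they found two generations of gaps. Their proof has three stages. They establish a continued fraction formula along paths in the graph of the orbit. They discard blocks of partial quotients, passing through smaller and smaller graphs, until a subshift remains. Finally they compare the values taken on this subshift. Matheus \cite{Ma} later proved their conjecture that these values form a Cantor set.

Here we prove the main theorem of \cite{HLMU} without the orbit graph and without a list of blocks. Each rational direction of the surface is \emph{light} or \emph{heavy}, and the heavy directions are all equivalent under affine symmetries. By Vahlen's inequality \cite{Va}, a geodesic of small value cannot cross a Farey edge with two light ends. A chain of such edges spans a whole interval, which the endpoints of the geodesic must therefore avoid. This one restriction, read in two coordinates, forces the symbolic coding. The gaps then come from the fact that the value is a monotone function of the code.

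Several ingredients are borrowed. Multiplicities of directions, and their role in the spectrum, come from \cite{HMU}. The subshift and its lexicographic order are those of \cite{HLMU}, written in other letters. The Cantor property is the theorem of Matheus, which we reprove because it is the quickest route to the gaps. Coding by Farey edges follows Series \cite{Se}, and the passage between upper limits and suprema imitates the classical comparison of the Lagrange and Markoff spectra \cite{CF}. No result of \cite{HLMU} or \cite{Ma} is used.

\subsection*{Definitions and main results}

Let $Y$ be a translation surface of area one. Its \emph{periods} are the holonomy vectors of its saddle connections, and $\sys(Y)$ is the least length of a period. With $g_t={\rm diag}(e^t,e^{-t})$, put
\begin{equation}\label{eq:defL}
L(Y):=\limsup_{t\to+\infty}\frac{2}{\sys(g_tY)^2}
=\limsup_{|\im u|\to\infty}\frac1{|\re u|\,|\im u|},
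\end{equation}
where $u$ runs over the periods. The second equality is Vorobets' identity \cite[Proposition 1.1]{HMU}, valid when $Y$ has no vertical saddle connection. An \emph{origami} is a translation surface tiled by unit squares. Its spectrum $\cL(S)$ is the set of finite values of $L$ on the orbit $\sltwor\cdot S$, rescaled to area one. This orbit is closed in its stratum, so by Mahler's criterion the continuous function $\sys$ has compact superlevel sets on it.

The orbit B7 consists of the origamis with seven squares in $\cH(2)$ for which exactly three Weierstrass points are \emph{integer}, that is, are corners of squares. They form one $\sltwoz$-orbit \cite{HL}, so they share one spectrum, which we call $\cL$. Writing $[a_1,a_2,\dots]=1/(a_1+1/(a_2+\cdots))$, set
\begin{align*}
\phi_1&:=7+14\,[\overline{3,1}]=7\sqrt{21}/3=10.6926\ldots,\\
\phi_2&:=14\,[1,4,\overline{1,3}]=7+\sqrt{21}=11.5825\ldots,\\
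\phi_\infty&:=14\,[1,4,\overline{1,4,2,4}]=4\sqrt{210}/5=11.5931\ldots,\\
\phi_3&:=7(63+8\sqrt{21})/60=11.6270\ldots.
\end{align*}
A \emph{gap} is a bounded open interval $G=(G^{(-)},G^{(+)})$ which misses $\cL$ and has both endpoints in $\cL$.

\begin{theorem}[{\cite[Theorem 1.1]{HLMU}}]\label{thm:main}
The spectrum $\cL$ of the orbit B7 has the following properties.
\begin{enumerate}
\item Its minimum is $\phi_1$, and $G_0:=(\phi_1,\phi_2)$ is a gap. Thus $\phi_1$ is isolated.
\item There are gaps $G_1,G_2,\dots$ such that $G_k^{(+)}<G_{k+1}^{(-)}<G_{k+1}^{(+)}<\phi_\infty$ for all $k\geq0$, and $G_k^{(+)}\to\phi_\infty$.
\item For each $k\geq0$ there are gaps $G_{k,n}$, $n\geq1$, such that
$$
G_k^{(+)}<G_{k,n+1}^{(-)}<G_{k,n+1}^{(+)}<G_{k,n}^{(-)}<G_{k,n}^{(+)}<\phi_\infty
$$
for all $n$, and $G_{k,n}^{(-)}\to G_k^{(+)}$ as $n\to\infty$. In particular the second value $\phi_2$ is not isolated.
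\item There is a gap $G_\infty$ with left endpoint $\phi_\infty$, namely $G_\infty=(\phi_\infty,\phi_3)$.
\end{enumerate}
\end{theorem}

The value of $G_\infty^{(+)}$ is an addition to the original statement. In the other direction, the proof in \cite{HLMU} gives formulas for the endpoints of its gaps $G_k$ and $G_{k,n}$. They are not part of the theorem and we do not derive them.

We deduce Theorem \ref{thm:main} from a symbolic description of $\cL$. Let $\omega:=(5+\sqrt{21})/2$, so that $\omega+1/\omega=5$. The maps
$$
h_0(z):=5-\frac1z,\qquad h_1(z):=5+\frac{z}{2z+1}
$$
are contractions of $[\omega,\infty)$, so a sequence of letters $0,1$ defines a number
$$
\langle i_1,i_2,\dots\rangle:=\lim_{n\to\infty}h_{i_1}\cdots h_{i_n}(\omega).
$$
For $\xi\in\{0,1\}^\ZZ$ and $j\in\ZZ$, put $\Phi_j(\xi):=\phi_1$ if $\xi_j=0$, and
$$
\Phi_j(\xi):=7\left(2-\frac1{1+\langle\xi_{j-1},\xi_{j-2},\dots\rangle}-\frac1{1+\langle\xi_{j+1},\xi_{j+2},\dots\rangle}\right)
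\quad\text{if }\xi_j=1.
$$
Let $\mu(\xi):=\sup_j\Phi_j(\xi)$, and let $\Sigma\subset\{0,1\}^\ZZ$ be the set of sequences without two consecutive letters $1$.

\begin{theorem}\label{thm:reduction}
We have $\cL\cap[0,\phi_3]=\mu(\Sigma)\cup\{\phi_3\}$.
\end{theorem}

\begin{remark}
Since $h_0(4+\theta)=4+[1,3+\theta]$ and $h_0h_1(4+\theta)=4+[1,4,2,4+\theta]$, our words $0$ and $01$ are the words $b=1,3$ and $a=1,4,2,4$ of \cite{HLMU}. Theorem 1.2 of that paper (arXiv version) asserts that this coding accounts for all of $\cL$ below $\eta_1=11.6553\ldots$. That threshold must be lowered to $\phi_3$: the coded values are at most $\phi_\infty$, while $\phi_3\in\cL$ and $\phi_\infty<\phi_3<\eta_1$. The value $\phi_3$ comes from the partial quotients $1,5,1,5$ placed between long runs of $1,3$, a case missing from \S~4.4 there. The statement of their main theorem is not affected.
\end{remark}

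\subsection*{Structure of the rest of the paper}

In \S~\ref{sec:formula} we find the symmetries of the multiplicity and express the spectrum in terms of hyperbolic geodesics. Theorem \ref{thm:reduction} is proved in \S~\ref{sec:reduction}, where the main step is Lemma \ref{lem:step}. Theorem \ref{thm:main} is proved in \S~\ref{sec:main}.

\section{A formula for the orbit B7}\label{sec:formula}

\subsection{Light and heavy directions}

An origami in $\cH(2)$ has three horizontal saddle connections and one or two horizontal cylinders, as follows \cite[\S\S~3--5]{HL}.
\begin{itemize}
\item With one cylinder, the three connections appear in opposite cyclic orders on its bottom and its top. The Weierstrass points are the cone point, two points of the core curve, and the midpoints of the connections.
\item With two cylinders, the connections have lengths $l_1,l_1,l_2$ and the cylinders have widths $l_1$ and $l_1+l_2$. The Weierstrass points are the cone point, two points of each core curve, and the midpoint of the third connection.
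\end{itemize}

Let $X$ be the cylinder $(\RR/7\ZZ)\times[0,1]$, with the top intervals $[-1,1]$, $[1,3]$, $[3,6]$ glued to the bottom intervals $[2,4]$, $[0,2]$, $[4,7]$ respectively. Its horizontal connections have lengths $2,2,3$, so $X$ belongs to B7.

For $v=p/q\in\QQ\cup\{\infty\}$ in lowest terms, the \emph{multiplicity} $m(v)$ is the least $k\geq1$ such that $k(p,q)$ is a period of $X$. Call $v$ \emph{light} if $m(v)=1$ and \emph{heavy} otherwise. Let $\Gamma$ be the group of homographies in $\pgltwoz$ which preserve $m$.

\begin{lemma}\label{lem:symmetries}
The heavy points have multiplicity $2$ and form the orbit $\Gamma\cdot\infty$. An integer is heavy if and only if it is congruent to $0$ or $5$ modulo $7$. The group $\Gamma$ contains the three reflections
$$
\rho(z):=5-z,\qquad \kappa(z):=-2-z,\qquad \iota(z):=1/z.
$$
\end{lemma}

\begin{proof}
Consider a surface of B7 whose horizontal connections all have length at least $2$. If it had two cylinders, its area $7$ would force both heights to be $1$ and $(l_1,l_2)=(2,3)$. The cone point would then be its only integer Weierstrass point. So it has one cylinder, of height $1$, with lengths $2,2,3$. Hence it equals $T^kX$ for some $k\in\ZZ$, where $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

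The group $\gltwoz$ preserves B7, since it preserves the number of integer Weierstrass points. Applying the previous paragraph to $A\cdot X$, for $A\in\gltwoz$, we get:
\begin{equation}\label{eq:principle}
\text{if $A^{-1}(\infty)$ is heavy, then $z\mapsto A(z)+k$ belongs to $\Gamma$ for some $k\in\ZZ$.}
\end{equation}
As $m(\infty)=2$, the first assertion follows. Also $z\mapsto z+7$ belongs to $\Gamma$, because $T^7X=X$.

The cone point appears at $0,2,4$ on the bottom of the cylinder and at $-1,1,3$ on the top. An integer is light exactly when it is congruent modulo $7$ to a top position minus a bottom position, that is, to $1,2,3,4$ or $6$. Moreover $1/2$ is light. Indeed, the segment with holonomy $(1,2)$ issued from the bottom point $4$ meets the top at $9/2$, re-enters at $11/2$ and ends at the top point $6$.

By \eqref{eq:principle}, some map $z\mapsto k-z$ lies in $\Gamma$. It preserves $\{0,5\}$ modulo $7$, so $k\equiv5$, which gives $\rho$ and $\kappa$. Likewise some map $z\mapsto k+1/z$ lies in $\Gamma$. It sends $\infty$ to $k$ and $1/2$ to $k+2$. Thus $k$ is heavy and $k+2$ is light, so $k\equiv0$, which gives $\iota$.
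\end{proof}

\subsection{Values of a geodesic}

A \emph{geodesic} will mean an ordered pair $(x,y)$ of distinct irrational numbers. For $v=p/q$ in lowest terms, define
$$
\lambda(v)=\lambda_{x,y}(v):=\frac{|x-y|}{|p-qx|\,|p-qy|},\qquad
\Lambda(v):=\frac{7\lambda(v)}{m(v)^2}.
$$
Then $\lambda_{\gamma x,\gamma y}(\gamma v)=\lambda_{x,y}(v)$ for all $\gamma\in\pgltwoz$. We have $\lambda(\infty)=|x-y|$, and
\begin{equation}\label{eq:integer}
\lambda(n)=\frac1{|n-x|}+\frac1{|y-n|}\quad\text{for an integer $n$ between $x$ and $y$.}
\end{equation}
Put
$$
M(x,y):=\sup_v\Lambda(v),\qquad L(x,y):=\limsup_{v\to y}\Lambda(v).
$$
The function $M$ is symmetric and $\Gamma$-invariant.

\begin{lemma}\label{lem:formula}
Every finite value $L(x,y)$ belongs to $\cL$. Every element of $\cL$ equals $M(x,y)$ for some geodesic $(x,y)$.
\end{lemma}

\begin{proof}
Let $Y=7^{-1/2}A\cdot X$ with $A\in\sltwor$, and let $x$ and $y$ be the co-slopes which $A$ makes horizontal and vertical. They are irrational exactly when $Y$ has no horizontal or vertical saddle connection, and every geodesic arises in this way. In that case $A(p,q)=(c(p-qy),c'(p-qx))$ with $|cc'|=1/|x-y|$. So the shortest period $u$ of $Y$ coming from the co-slope $v$ satisfies $1/|\re u\im u|=\Lambda(v)$. Along periods with $|\re u\im u|$ bounded, $|\im u|\to\infty$ is equivalent to $v\to y$. Hence \eqref{eq:defL} gives $L(Y)=L(x,y)$. Since $\min_t|g_tu|^2=2|\re u\im u|$, we also have
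$$
\sup_{t\in\RR}\,2/\sys(g_tY)^2=M(x,y).
$$

Now let $Z$ be a surface of the orbit with $L(Z)<\infty$. Choose $t_n\to+\infty$ realizing the first upper limit in \eqref{eq:defL}. By compactness we may assume that $g_{t_n}Z$ converges to some $Y$. Then $2/\sys(g_tY)^2\leq L(Z)$ for every $t\in\RR$, with equality at $t=0$. In particular $Y$ has no horizontal or vertical saddle connection, and $L(Z)=M(x,y)$.
\end{proof}

\subsection{Farey edges}

The \emph{Farey edges} join $p/q$ to $p'/q'$ when $|pq'-p'q|=1$. They tile the hyperbolic plane by triangles, and $\pgltwoz$ permutes them transitively. The edges at $\infty$ are the $\{n,\infty\}$ with $n\in\ZZ$. A pair $(x,y)$ \emph{crosses} an edge if the ends of the edge separate $x$ from $y$. Consecutive crossed edges are sides of one triangle. The sequence of crossed edges is infinite in both directions exactly when $x$ and $y$ are irrational, and it then converges to $x$ in the past and to $y$ in the future \cite{Se}. We need two classical facts, the second being Vahlen's inequality.

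\begin{lemma}\label{lem:farey}
Let $(x,y)$ be a geodesic. If $\lambda(v)>1$, then $v$ is an end of a crossed edge. If $\{v,v'\}$ is a crossed edge, then $\lambda(v)+\lambda(v')\geq4$.
\end{lemma}

\begin{proof}
We may assume $v=\infty$. If $|x-y|>1$, an integer lies between $x$ and $y$. For the second claim we may also assume $v'=0$. The sum is then $|x|+1/|x|+|y|+1/|y|\geq4$.
\end{proof}

\section{Proof of Theorem \ref{thm:reduction}}\label{sec:reduction}

Put $\eps:=1/(1+\omega)=(7-\sqrt{21})/14=0.1726\ldots$. In terms of $\eps$,
\begin{equation}\label{eq:constants}
\phi_2=7(2-2\eps),\qquad \phi_3=\frac74\left(\frac1\eps+\frac1{1+\eps}\right).
\end{equation}

\subsection{The symbolic model}

We allow a third letter, with $h_2(z):=7-1/(z+2)$. It serves only to show that $\phi_3\in\cL$. We have
$$
h_0=\rho\,\iota,\qquad h_1=\rho\,\iota\kappa\iota,\qquad h_2=\rho\,\kappa\iota\kappa.
$$
So each $h_i$ lies in $\Gamma$ and each $\rho h_i$ is an involution, that is,
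\begin{equation}\label{eq:reversal}
h_i^{-1}(z)=5-h_i(5-z).
\end{equation}
On $[\omega,\infty)$ these maps are increasing, with derivative less than $1/22$, and their images lie respectively in
\begin{equation}\label{eq:images}
[\omega,5),\qquad(27/5,11/2),\qquad(34/5,7).
\end{equation}
Hence $\langle i_1,i_2,\dots\rangle$ is defined for all three letters, and it is the limit of $h_{i_1}\cdots h_{i_n}(z_n)$ for any $z_n\geq\omega$. It is strictly increasing for the lexicographic order, and the first $n$ letters determine it to within $3\cdot22^{-n}$. Its least value is $\langle0,0,\dots\rangle=\omega$.

For $\xi\in\{0,1\}^\ZZ$, let $\xi^{(n)}$ agree with $\xi$ on $[-n,n]$ and vanish elsewhere.

\begin{lemma}\label{lem:Phi}
Let $\xi,\xi'\in\{0,1\}^\ZZ$.
\begin{enumerate}
\item If $\xi$ and $\xi'$ agree on $[j-n,j+n]$, then $|\Phi_j(\xi)-\Phi_j(\xi')|\leq2\cdot22^{-n}$.
\item If $\xi\neq0$ lies in $\Sigma$, then $\phi_2\leq\mu(\xi)\leq\phi_\infty$, and both bounds are attained. If $\xi\notin\Sigma$, then $\mu(\xi)>\phi_3$.
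\item If $\xi_i\leq\xi'_i$ for all $i$, then $\Phi_j(\xi)\leq\Phi_j(\xi')$. The inequality is strict if $\xi\neq\xi'$ and $\xi'_j=1$.
\item We have $\mu(\xi^{(n)})\to\mu(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the contraction estimate, as $14\cdot3\,\eps^2<2$. For (2), let $\xi_j=1$. Then $\Phi_j(\xi)\geq7(2-2\eps)=\phi_2$, with equality if $\xi$ has no other letter $1$. If $\xi\in\Sigma$, both brackets in $\Phi_j(\xi)$ are at most $W:=\langle0,1,0,1,\dots\rangle$, with equality if $\xi$ alternates. The number $W=(24+2\sqrt{210})/11$ is the positive fixed point of $h_0h_1(z)=(53z+24)/(11z+5)$, and $14W/(1+W)=\phi_\infty$. If instead $\xi_{j+1}=1$, then \eqref{eq:images} gives $\Phi_j(\xi)>7(2-\eps-5/32)>11.69>\phi_3$.

Part (3) follows from lexicographic monotonicity and $\phi_1<\phi_2$. Finally $\mu(\xi^{(n)})\leq\mu(\xi)$ by (3), while $\Phi_j(\xi^{(n)})\to\Phi_j(\xi)$ for each $j$ by (1). This gives (4).
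\end{proof}

\subsection{Coding of low geodesics}

Let $J:=(5-\omega,\omega)$. Call a geodesic $(x,y)$ \emph{low} if $M(x,y)<\phi_3$, and \emph{normal} if $x\leq5-\omega$ and $y\geq\omega$. On a low geodesic, light points have $\lambda<\phi_3/7<1.67$. So by Lemma \ref{lem:farey}, \emph{a low geodesic crosses no edge with two light ends}.

\begin{lemma}\label{lem:barrier}
If one endpoint of a low geodesic lies in $J$, then so does the other, and no integer lies between them.
\end{lemma}

\begin{proof}
The map $h_0$ is an increasing bijection of $J$ without fixed points in $J$, and $h_0(1)=4$. So the intervals $h_0^k([n,n+1])$, with $k\in\ZZ$ and $n=1,2,3$, tile $J$. None has an integer in its interior. As $1,2,3,4$ are light and $h_0\in\Gamma$, the two ends of each tile are light and joined by a Farey edge. The geodesic cannot cross this edge, so its endpoints lie in the same tile.
\end{proof}

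We will also use the coordinate $f(z):=1/(6-z)$, which sends $6,\infty,5$ to $\infty,0,1$. It conjugates the elements $\rho\kappa\rho(z)=12-z$ and $\rho\iota\rho$ of $\Gamma$ to $z\mapsto-z$ and $z\mapsto1-z$. Therefore
\begin{equation}\label{eq:f}
f\,\Gamma f^{-1}\text{ contains all maps }z\mapsto k\pm z\ \ (k\in\ZZ).
\end{equation}
Moreover
\begin{equation}\label{eq:fJ}
f(J)=(\eps,1-\eps),\qquad fh_1(z)=2-\frac1{1+z}.
\end{equation}

\begin{lemma}\label{lem:normal}
Up to the action of $\Gamma$ and the exchange of its endpoints, every low geodesic is normal.
\end{lemma}

\begin{proof}
The geodesic $(x,y)$ crosses two sides of some Farey triangle. By Lemma \ref{lem:symmetries} no triangle has three heavy vertices, since consecutive integers are never both heavy. So some crossed edge has a light end, and its other end is then heavy. Using $\Gamma$, we may take this edge to be $\{n,\infty\}$ with $n\in\{1,2,3,4,6\}$.

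If $n=6$, an integer separates $f(x)$ from $f(y)$. By \eqref{eq:f} we can arrange that $0<f(x)<1/2$, and then $f(y)\notin[0,1]$. This means $x<4$ and $y>5$. So in all cases we may assume that $x<n<y$ for some $n\in\{1,2,3,4\}$. By Lemma \ref{lem:barrier}, neither $x$ nor $y$ lies in $J$.
\end{proof}

\begin{lemma}\label{lem:step}
If $(x,y)$ is low and normal, then $h_i^{-1}(x,y)$ is low and normal for $i=0$ or for $i=1$.
\end{lemma}

\begin{proof}
Lowness is $\Gamma$-invariant, and $h_i^{-1}(x)\leq5-\omega$ by \eqref{eq:reversal}. It remains to find $i$ with $h_i^{-1}(y)\geq\omega$. If $y<5$, take $i=0$.

Suppose $y>5$, and put $s:=f(x)$ and $r:=f(y)$. Then $0<s\leq\eps$ and $r\notin[0,1]$. By \eqref{eq:f} and \eqref{eq:fJ}, each interval $(k+\eps,k+1-\eps)$ with $k\in\ZZ$ has the form $f(\gamma J)$ with $\gamma\in\Gamma$. None contains $s$, so by Lemma \ref{lem:barrier} none contains $r$. Thus $r$ is within $\eps$ of an integer. As $6$ is light, we also have $|r-s|=\lambda_{x,y}(6)<1.67$. This leaves
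$$
r\in[-1-\eps,0)\cup(1,1+\eps]\cup[2-\eps,2).
$$
In the first two cases, \eqref{eq:integer} gives respectively
$$
\lambda_{x,y}(\infty)=\lambda_{s,r}(0)=\frac1s+\frac1{|r|},\qquad
\lambda_{x,y}(5)=\lambda_{s,r}(1)=\frac1{r-1}+\frac1{1-s}.
$$
In each case the sum is at least $1/\eps+1/(1+\eps)$, so $M(x,y)\geq\phi_3$ by \eqref{eq:constants}, a contradiction. Hence $r\in[2-\eps,2)$. By \eqref{eq:fJ}, this says that $h_1^{-1}(y)\geq\omega$.
\end{proof}

For $\xi\in\{0,1,2\}^\ZZ$ define
$$
x_j=x_j(\xi):=5-\langle\xi_{j-1},\xi_{j-2},\dots\rangle,\qquad
y_j=y_j(\xi):=\langle\xi_j,\xi_{j+1},\dots\rangle.
$$

\begin{proposition}\label{prop:coding}
Every low normal geodesic equals $(x_0(\xi),y_0(\xi))$ for some $\xi\in\{0,1\}^\ZZ$.
\end{proposition}

\begin{proof}
Iterating Lemma \ref{lem:step} gives $y=\langle\xi_0,\xi_1,\dots\rangle$. The geodesic $(5-y,5-x)$ is also low and normal, so in the same way $5-x=\langle\xi_{-1},\xi_{-2},\dots\rangle$.
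\end{proof}

\subsection{The value of a coded geodesic}

\begin{proposition}\label{prop:values}
For every $\xi\in\{0,1,2\}^\ZZ$ the numbers $x_0$ and $y_0$ are irrational. Moreover:
\begin{enumerate}
\item If $\xi\in\{0,1\}^\ZZ$, then $M(x_0,y_0)=\mu(\xi)$. If in addition $\xi=0$, or $\xi_j=1$ for infinitely many $j>0$, then $L(x_0,y_0)=\limsup_{j\to+\infty}\Phi_j(\xi)$.
\item If $\xi_j=2$ when $j$ is a positive square and $\xi_j=0$ otherwise, then $L(x_0,y_0)=\phi_3$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:reversal} we have $(x_j,y_j)=h_{\xi_j}(x_{j+1},y_{j+1})$. Define $\gamma_j\in\Gamma$ by $\gamma_0={\rm id}$ and $\gamma_{j+1}=\gamma_jh_{\xi_j}$, so that $\gamma_j(x_j,y_j)=(x_0,y_0)$. Since $x_j<1$ and $y_j$ lies in one of the intervals \eqref{eq:images}, the pair $(x_j,y_j)$ crosses the following consecutive edges:
$$
\begin{array}{ll}
\xi_j=0:&\{1,\infty\},\dots,\{4,\infty\},\ \{4,5\};\\[2pt]
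\xi_j=1:&\{1,\infty\},\dots,\{5,\infty\},\ \{5,6\},\ \{5,\frac{11}2\},\ \{\frac{16}3,\frac{11}2\};\\[2pt]
\xi_j=2:&\{1,\infty\},\dots,\{6,\infty\},\ \{6,7\},\ \{\frac{13}2,7\},\ \{\frac{20}3,7\}.
\end{array}
$$
Each list ends with $h_{\xi_j}\{1,\infty\}$. So the images of these lists under the $\gamma_j$ join up into a bi-infinite sequence of consecutive edges crossed by $(x_0,y_0)$. Therefore $x_0$ and $y_0$ are irrational, and no other edge is crossed.

By Lemma \ref{lem:farey}, any point with $\Lambda>7$ on $(x_0,y_0)$ is then $\gamma_j(v)$ for some $j$ and some $v$ named below. These points tend to $y_0$ as $j\to+\infty$ and to $x_0$ as $j\to-\infty$. We evaluate $\Lambda(v)$ on $(x_j,y_j)$, using $x_j\leq1/\omega$ and \eqref{eq:images}.
\begin{itemize}
\item For $v=\infty$ we have $\Lambda(v)=\frac74(y_j-x_j)$.
\item For $v=1,2,3,4$ we have
$$
\Lambda(v)\leq\frac7{v-1/\omega}+\frac7{\omega-v}=\frac{7\sqrt{21}}{5v-v^2-1}\leq\phi_1,
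$$
with equality throughout if $v=1$ and $\xi=0$.
\item If $\xi_j\neq0$, the heavy point $5$ has $\lambda(5)<\frac14+3$, so $\Lambda(5)<\phi_1$.
\item If $\xi_j=1$, then $\Lambda(6)=7\big(f(y_j)-f(x_j)\big)$. For $\xi\in\{0,1\}^\ZZ$ this is $\Phi_j(\xi)$, by \eqref{eq:fJ}.
\item If $\xi_j=2$, then $\lambda(6)<\frac15+\frac54$ and $\lambda(\frac{13}2)<\frac14(\frac16+\frac{10}3)$, so both points have $\Lambda<\phi_1$.
\end{itemize}
In case (1) we have $y_j-x_j<\frac{11}2+\frac{11}2-5=6$, so $\Lambda(\infty)<\phi_1$. The only values above $\phi_1$ are thus the $\Phi_j(\xi)$ with $\xi_j=1$, and for $\xi=0$ the value $\phi_1$ is attained at every $j$. This proves (1).

In case (2) we have $y_j-x_j<5$ unless $j$ or $j-1$ is a positive square. Along those $j$, the difference $y_j-x_j$ tends to $h_2(\omega)+\omega-5=1/\eps+1/(1+\eps)$. Now \eqref{eq:constants} gives (2).
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:reduction}}

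Let $t\in\cL$ with $t<\phi_3$. By Lemmas \ref{lem:formula} and \ref{lem:normal}, $t$ is the value of $M$ on a low normal geodesic. By Propositions \ref{prop:coding} and \ref{prop:values}, $t=\mu(\xi)$ for some $\xi\in\{0,1\}^\ZZ$. Lemma \ref{lem:Phi}(2) shows that $\xi\in\Sigma$.

Conversely, $\phi_3\in\cL$ by Proposition \ref{prop:values}(2) and Lemma \ref{lem:formula}. Let $\xi\in\Sigma$, so that $\mu(\xi)<\phi_3$. Form a sequence $\eta$ which vanishes on the negative integers and then consists, for $n=1,2,\dots$ in turn, of the word $\xi_{-n}\cdots\xi_n$ followed by $n$ zeros. Within distance $n-1$ of the $n$-th word, $\eta$ agrees with a shift of $\xi^{(n)}$. So parts (1) and (4) of Lemma \ref{lem:Phi} give
$$
\limsup_{j\to+\infty}\Phi_j(\eta)=\lim_{n\to\infty}\mu(\xi^{(n)})=\mu(\xi).
$$
Either $\eta=0$ or $\eta$ has infinitely many letters $1$. Hence $\mu(\xi)\in\cL$, by Proposition \ref{prop:values}(1) and Lemma \ref{lem:formula}. \qed

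\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $\KK:=\mu(\Sigma\setminus\{0\})$. By Theorem \ref{thm:reduction} and Lemma \ref{lem:Phi}(2),
\begin{equation}\label{eq:bottom}
\cL\cap[0,\phi_3]=\{\phi_1\}\cup\KK\cup\{\phi_3\},\qquad\min\KK=\phi_2,\qquad\max\KK=\phi_\infty.
\end{equation}

\subsection{The set $\KK$}

\begin{proposition}[cf.\ \cite{Ma}]\label{prop:cantor}
The set $\KK$ is compact, has measure zero and has no isolated point.
\end{proposition}

\begin{proof}
Let $P$ be the compact set of those $\xi\in\Sigma$ with $\xi_0=1$ and $\Phi_j(\xi)\leq\Phi_0(\xi)$ for all $j$. Given a nonzero $\xi\in\Sigma$, take shifts of $\xi$ on which $\Phi_0$ tends to $\mu(\xi)$. Any limit point of them lies in $P$ and has $\Phi_0=\mu(\xi)$. So $\KK=\Phi_0(P)$, which is compact. By Lemma \ref{lem:Phi}(1), it is covered by $4^n$ intervals of length at most $2\cdot22^{-n}$, so it has measure zero.

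Now fix a nonzero $\xi\in\Sigma$. Suppose it has infinitely many letters $1$. For large $n$, the number $\mu(\xi^{(n)})\in\KK$ is a maximum over the finitely many letters $1$ of $\xi^{(n)}$, so it is strictly less than $\mu(\xi)$ by Lemma \ref{lem:Phi}(3). It tends to $\mu(\xi)$ by Lemma \ref{lem:Phi}(4).

Suppose instead that $\xi$ has finitely many letters $1$, and add one more at a large position $n$. The value at each old letter $1$ increases strictly, by an amount which tends to zero as $n\to\infty$. The value at the new letter tends to $\phi_2\leq\mu(\xi)$. We obtain points of $\KK$ which exceed $\mu(\xi)$ and converge to it.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}

Parts (1) and (4) are contained in \eqref{eq:bottom}. As $\KK$ is closed and contains no interval, there is a gap of $\cL$ between any two points of $\KK$.

The point $\phi_\infty=\max\KK$ is not isolated in $\KK$. So there are points $\phi_2<t_1<t_2<\cdots$ of $\KK$ converging to $\phi_\infty$. Choosing a gap $G_k\subset[t_{2k-1},t_{2k}]$ for each $k\geq1$ proves (2).

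For $k\geq0$, the point $G_k^{(+)}\in\KK$ is not isolated in $\KK$, and it has a gap on its left. So there are points $\phi_\infty>s_1>s_2>\cdots$ of $\KK$ converging to $G_k^{(+)}$. Choosing a gap $G_{k,n}\subset[s_{2n},s_{2n-1}]$ for each $n\geq1$ proves (3). \qed

\begin{thebibliography}{HLMU}

\bibitem[AMU]{AMU}
M.~Artigiani, L.~Marchese, C.~Ulcigrai,
\emph{The Lagrange spectrum of a Veech surface has a Hall ray},
Groups Geom. Dyn. \textbf{10} (2016), 1287--1337.

\bibitem[CF]{CF}
T.~W.~Cusick, M.~E.~Flahive,
\emph{The Markoff and Lagrange spectra},
Mathematical Surveys and Monographs 30, Amer. Math. Soc., 1989.

\bibitem[HL]{HL}
P.~Hubert, S.~Leli\`evre,
\emph{Prime arithmetic Teichm\"uller discs in $\cH(2)$},
Israel J. Math. \textbf{151} (2006), 281--321.

\bibitem[HLMU]{HLMU}
P.~Hubert, S.~Leli\`evre, L.~Marchese, C.~Ulcigrai,
\emph{The Lagrange spectrum of some square-tiled surfaces},
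Israel J. Math. \textbf{225} (2018), 553--607.
Statements and numbering are quoted from arXiv:1602.02126.

\bibitem[HMU]{HMU}
P.~Hubert, L.~Marchese, C.~Ulcigrai,
\emph{Lagrange spectra in Teichm\"uller dynamics via renormalization},
Geom. Funct. Anal. \textbf{25} (2015), 180--255.

\bibitem[Ma]{Ma}
C.~Matheus,
\emph{The beginning of the Lagrange spectrum of certain origamis of genus two},
C. R. Math. Acad. Sci. Paris \textbf{358} (2020), 475--479.

\bibitem[Se]{Se}
C.~Series,
\emph{The modular surface and continued fractions},
J. London Math. Soc. (2) \textbf{31} (1985), 69--80.

\bibitem[Va]{Va}
K.~Th.~Vahlen,
\emph{\"Uber N\"aherungswerte und Kettenbr\"uche},
J. Reine Angew. Math. \textbf{115} (1895), 221--233.

\end{thebibliography}

\end{document}
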